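\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sech}{sech}

\title{Stress collapse and the structure of fully formed shear bands in temperature dependent fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A shear band passes through three stages: slow growth of a nonuniformity, abrupt collapse of the stress, and a long period during which a thin band carries all the deformation. The last stage has been described by formal asymptotics and by computations. We derive it from the equations of motion, for a non-Newtonian fluid with exponential thermal softening, by following smooth solutions through the singularity of the adiabatic model as the thermal diffusivity $\kappa$ tends to zero. For arbitrary data, subsequences converge to global solutions of the adiabatic model in which every band remains free of traction forever. For an initial temperature with a nondegenerate maximum and any fixed, sufficiently small Reynolds number, we determine the band completely. After the collapse time $T$ it consists of an error-function thermal layer and a $\sech^2$ core. The core has width of order $\sqrt{\kappa(t-T)}/\log(1/\kappa)$, and we obtain asymptotic formulas for this width, for the residual stress and for the peak temperature. This justifies the structure of fully formed bands proposed by Wright and Ockendon and by Glimm, Plohr and Sharp.
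\end{abstract}

\maketitle

\section{Introduction}

When a metal is sheared at high speed, the heat of plastic work softens it, and the deformation may concentrate in a thin shear band \cite{ZH,Wr}. Experiments \cite{MD} and computations \cite{WW} display three stages. A small nonuniformity grows slowly; the stress then collapses; and finally a fully formed band separates two nearly rigid blocks. The thickness of the band, its temperature and the stress it still transmits all belong to the last stage.

We study these quantities for the shear flow of a fluid with exponential thermal softening,
\begin{equation}\label{model}
r\,v_t=\sigma_x,\qquad \theta_t=\kappa\theta_{xx}+\sigma v_x,\qquad \sigma=e^{-\alpha\theta}v_x^n ,
\end{equation}
between two insulated plates,
\begin{equation}\label{bc}
v(0,t)=0,\quad v(1,t)=1,\qquad \theta_x(0,t)=\theta_x(1,t)=0 .
\end{equation}
Here $v$ is the velocity, $\theta$ the temperature and $\sigma$ the stress; $\alpha>0$ measures softening, $n>0$ rate sensitivity, and $\kappa$ is the thermal diffusivity. This is the model of Katsaounis, Olivier and Tzavaras \cite{KOT}, with a Reynolds number $r$ as in \cite{KT}. Equivalently, one may take $r=1$ and move the plate with speed $\sqrt r$.

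Rigorous work has dealt mostly with the adiabatic case $\kappa=0$. For power laws, uniform shear is stable when softening is weak \cite{DH,T86}. When it is strong, prescribed tractions can produce blow-up \cite{T87}, and under \eqref{bc} certain solutions localize provided they exist globally \cite{BPV}. In \cite{KOT} the linearized problem for \eqref{model} is analyzed, and self-similar adiabatic solutions on the line are constructed which focus in infinite time. That construction was extended in \cite{LT,LKT}. With inertia neglected, the problem reduces to a nonlocal scalar equation, studied for instance in \cite{BL}.

The fully formed band has been treated by other means. Dodd and Bai \cite{DB} estimated its width by balancing plastic work against conduction. Wright and Ockendon \cite{WO} modeled its core by a steady solution. Glimm, Plohr and Sharp \cite{GPS} observed numerically a quasistatic core inside a thermal layer, and built a model on this structure. Further asymptotic analyses appear in \cite{DO,EF}, and for geological shear zones in \cite{YFSF}. To our knowledge, none of these descriptions has been derived rigorously from the evolution problem.

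The difficulty is that the limit $\kappa\to0$ is singular. The adiabatic solution ceases to exist at the collapse, and from then on conduction governs the band, however small $\kappa$ is. We have two goals:
\begin{enumerate}
\item[(i)] to identify the limit of \eqref{model} as $\kappa\to0$ beyond the adiabatic singularity;
\item[(ii)] to compute the structure of the band that emerges from smooth data.
\end{enumerate}

Regarding (i), Theorem \ref{general} holds for all $n,\alpha,r$ and all smooth data with $v_0'>0$. Along subsequences the solutions converge to a global solution of the adiabatic equations, which may slip on a closed set of measure zero. This set never shrinks, and the stress vanishes on it.

Our main result, Theorem \ref{main}, concerns (ii). Let $0<n<1$, let the initial temperature have a single nondegenerate maximum, and let $r$ be small but fixed. The data do not depend on $\kappa$ and the initial strain rate is arbitrary. Then the stress collapses at a time $T$, and for $t>T$ the following holds as $\kappa\to0$.
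\begin{enumerate}
\item[(a)] The temperature forms a layer around a point $x_\kappa$,
\[
\theta\simeq\frac{1+n}{2\alpha}\log\frac1\kappa-\Lambda_\kappa\erf\frac{|x-x_\kappa|}{2\sqrt{\kappa(t-T)}},
\qquad
\Lambda_\kappa\simeq\Big(\frac{1-n}{2\alpha}-\frac{(1+n)r}{4\pi^2n}+o(r)\Big)\log\frac1\kappa .
\]
\item[(b)] All the slip occurs in a thinner core, centered at the hottest point $x_b$. There $v\simeq\frac12\big(1+\tanh\frac{x-x_b}{d}\big)$ and $\sigma\simeq\sigma_b$, with
\begin{equation}\label{laws}
d=\frac{2n}{\alpha\Lambda_\kappa}\sqrt{\pi\kappa(t-T)},\qquad
\sigma_b=2\Lambda_\kappa\sqrt{\frac{\kappa}{\pi(t-T)}} .
\end{equation}
\item[(c)] The peak temperature is given, up to an error $o(1)$, by
\begin{equation}\label{peak}
\alpha\theta_b=\frac{1+n}{2}\log\frac1\kappa-(1-n)\log\frac{2\Lambda_\kappa}{\sqrt{\pi(t-T)}}-n\log\frac{8n}{\alpha}.
\end{equation}
\end{enumerate}
The limits in (b) and (c) hold in measure with respect to $t$. To leading order in $r$, the half-width is $\frac{4n}{1-n}\sqrt{\pi\kappa(t-T)}/\log(1/\kappa)$. It depends on the data only through $T$.

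Some ideas in the proof come from elsewhere. The variable $e^{-\alpha\theta/n}$ is familiar from the quasistatic analysis of Molinari and Clifton \cite{MC}, and the $\sech^2$ profile is the classical steady solution (see \cite{WO,Wr}). Working at times of bounded dissipation goes back to Struwe \cite{St}. Obtaining a free boundary condition from the domain variation is standard in segregation problems \cite{CL}.

Section \ref{secmodel} presents the gradient structure of \eqref{model}, and Section \ref{secgeneral} treats arbitrary data. In Section \ref{seccollapse} we follow the collapse, uniformly in $\kappa$, until the band is much thinner than $\sqrt\kappa$. Section \ref{secI} shows that the hot zone subsequently spreads no faster than by diffusion. The main theorem is stated and proved in Section \ref{secII}.

\section{Modeling of shear bands -- Gradient structure}\label{secmodel}

\subsection{Normalization}
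Throughout, $v_0$ satisfies \eqref{bc}, $u_0=v_0'>0$, and $u_0,\theta_0$ extend to smooth even $2$-periodic functions. Replace $\theta$, $t$, $\kappa$ by $\alpha\theta/n$, $\alpha t/n$, $n\kappa/\alpha$, and set
\[
\eps=\frac{r\alpha}{n},\quad m=1+\frac1n,\quad u=v_x,\quad w=e^{-\theta},\quad p=\sigma u,\quad L=\log\frac1\kappa .
\]
We use these variables everywhere except in the statement of Theorem \ref{main} and the remark after it. The problem becomes $\eps v_t=\sigma_x$, that is,
\begin{equation}\label{sys}
\eps u_t=\sigma_{xx},\qquad \theta_t=\kappa\theta_{xx}+p,\qquad u=\frac{\sigma^{1/n}}{w},\qquad \int u\,dx=1,
\end{equation}
with $\sigma_x=\theta_x=0$ at the plates. By even reflection we may regard solutions as periodic. Note that $p=\sigma^m/w$ and
\begin{equation}\label{sw}
\sigma_t=\frac n\eps\frac\sigma u\,\sigma_{xx}-n\sigma\theta_t,\qquad
w_t=-\sigma^m-\kappa w\theta_{xx}=\kappa w_{xx}-\kappa\frac{w_x^2}{w}-\sigma^m .
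\end{equation}
We write $\|\cdot\|$ for the $L^2$ norm in space.

\subsection{Energy estimates}
Since $p=e^{-n\theta}u^{n+1}$, we have $p_t=(n+1)\sigma u_t-np\theta_t$. Hence
\begin{equation}\label{energy}
\frac{dE}{dt}+\frac{n+1}{\eps}\|\sigma_x\|^2+n\|\theta_t\|^2=0,\qquad E=\int\Big(p+\frac{n\kappa}{2}\theta_x^2\Big)dx .
\end{equation}
In fact \eqref{sys} is a gradient flow for $E$. Multiplying \eqref{sw}$_1$ by $\sigma_{xx}$ and using Young's inequality, we also get
\begin{equation}\label{H1}
\frac{d}{dt}\|\sigma_x\|^2+\frac n\eps\int\frac\sigma u\,\sigma_{xx}^2\,dx\le n\eps\int p\,\theta_t^2\,dx .
\end{equation}
Because $\theta\ge\min\theta_0$, the energy bounds $\int\sigma^m dx$. By interpolation, uniformly for $\kappa\le1$,
\begin{equation}\label{GN}
\|\sigma\|_\infty^{m+2}\le C(1+\|\sigma_x\|^2).
\end{equation}

\begin{lemma}\label{global}
For $\kappa>0$ the problem has a unique global smooth solution with $u>0$. For each $T_1$ and all small $\kappa$, we have $\theta\le CL$ on $[0,T_1]$.
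\end{lemma}

\begin{proof}
The system for $(\sigma,\theta)$ is quasilinear parabolic with triangular principal part, so a unique local smooth solution exists \cite{Am}. Consider a bounded time interval. By \eqref{energy}, $\theta$ is bounded in $H^1$. Then \eqref{H1} and \eqref{GN} give $\frac d{dt}\|\sigma_x\|^2\le C\|\theta_t\|^2(1+\|\sigma_x\|^2)$, so $\sigma$ and $p$ are bounded in $H^1$. Duhamel's formula now bounds $\theta_{xx}$ and $\theta_t$, and the minimum principle in \eqref{sw}$_1$ bounds $\sigma$ from below. Both equations are then uniformly parabolic scalar equations with bounded right sides. H\"older and Schauder estimates allow the solution to be continued.

Let $\Theta_1=(3+2/n)L$. By \eqref{energy}, $\theta$ varies by at most $1$ on intervals of length $c\kappa$. Suppose $\theta(x,t)\ge\Theta_1$. On an interval of length $\kappa^3$ containing $x$ we have $\int\sigma^{1/n}\le e^{1-\Theta_1}$, and so $\sigma(x,t)\le C\kappa^2+\kappa^{3/2}\|\sigma_x\|$. Therefore
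\[
\int(\theta-\Theta_1)_+dx\le\int_0^{T_1}\!\!\int_{\theta>\Theta_1}\sigma u\,dx\,dt\le C\kappa^{3/2}.
\]
If $\theta\ge\Theta_1+2$ somewhere, the left side is at least $c\kappa$. This is impossible for small $\kappa$.
\end{proof}

\section{The adiabatic limit for arbitrary data}\label{secgeneral}

The result of this section is not used later. It describes the macroscopic limit without any restriction on the parameters.

\begin{theorem}\label{general}
Let $n,\eps,T_1>0$. Every sequence $\kappa\to0$ has a subsequence along which $v\to v^0$ in $C([0,T_1];L^2)$, $\sigma\rightharpoonup\sigma^0$ in $L^2(0,T_1;H^1)$ and $w\to W$ uniformly. The limit satisfies
\[
\eps v^0_t=\sigma^0_x,\quad W_t=-(\sigma^0)^m\quad\text{on }(0,1)\times(0,T_1),\qquad Wv^0_x=(\sigma^0)^{1/n}\quad\text{on }\{W>0\}.
\]
The compact sets $\Gamma(t)=\{W(\cdot,t)=0\}$ have measure zero and increase with $t$. For almost every $t$, $\sigma^0(\cdot,t)=0$ on $\Gamma(t)$.
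\end{theorem}

\begin{proof}
{\it Step 1.} The convergence of $v$ and $\sigma$ follows from \eqref{energy} and the monotonicity of $v$ in $x$. Let $f=\sigma^m$. Its $C^\beta$ seminorm is at most $C\|\sigma\|_\infty^{m-2\beta}\|\sigma_x\|^{2\beta}$. By \eqref{GN}, $f$ is bounded in $L^q(0,T_1;C^\beta)$ for some $q>1$ and $\beta>0$. So we may assume that $w_0-\int_0^tf$ converges uniformly to a function $W$, nonincreasing in $t$.

Let $\tilde w_t=\kappa\tilde w_{xx}-f$ with $\tilde w(\cdot,0)=w_0$. Duhamel's formula gives $\tilde w\to W$ uniformly and $\kappa\int_0^{T_1}\|\tilde w_x\|_\infty^2dt\le C\kappa^\beta$. By \eqref{sw}, $0<w\le\tilde w$. Thus $W\ge0$, and $\Gamma(t)$ has measure zero because $\int\theta\,dx\le C$.

If $W(x,t')=0$, then $\int_{t'}^{T_1}f(x,t)\,dt\to0$, so $\sigma^0(x,t)=0$ for almost every $t>t'$. Except for countably many $t$, $\Gamma(t)$ is the closure of $\bigcup_{t'<t}\Gamma(t')$. Taking a countable dense set of zeros $(x,t')$, we obtain the last assertion.

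\smallskip
{\it Step 2.} We show that $w\to W$ uniformly. Since $0<w\le\tilde w$, it suffices to consider a rectangle $[x',x'']\times[0,t']$ that lies in $\{W>0\}$ together with two lateral margins. There $\chi=\log(\tilde w/w)\ge0$ satisfies
\[
\chi_t-\kappa\chi_{xx}=\frac{f}{\tilde w}(e^\chi-1)+\kappa\frac{\tilde w_x^2}{\tilde w^2},
\]
and the last term tends to zero in $L^1_tL^\infty_x$. Since $\theta_t$ is bounded in $L^2$, there is $C_1$ such that $\sup_t\chi(x,t)\le C_1$ for a set of $x$ filling half of each margin.

Divide $[0,t']$ into $N$ intervals on which $\int\|f\|_\infty dt$ is small. We do this so that, by comparison with an ordinary differential equation, $\chi\le C_1$ on a parabolic boundary implies $\chi\le C_1+1$ inside. The number $N$ does not depend on $\kappa$. Choose $N+1$ nested pairs of lines on which $\chi\le C_1$, with spacing bounded below independently of $\kappa$. During the first time interval $\chi$ is bounded between the outermost pair. Its equation is then linear with a potential bounded in $L^1_tL^\infty_x$, and so $\chi\to0$ uniformly between the second pair. Repeating this $N$ times proves the claim.

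\smallskip
{\it Step 3.} In $\{W>0\}$, $u$ is locally bounded in $L^{n+1}$. For $\zeta\ge0$ supported there, $\iint\zeta\sigma u=-\iint(\zeta\sigma)_xv\to\iint\zeta\sigma^0v^0_x$. It follows that
\[
\iint\zeta\,(\sigma-\sigma^0)\big(\sigma^{1/n}-(\sigma^0)^{1/n}\big)w^{-1}\to0 .
\]
Hence $\sigma\to\sigma^0$ in measure, and by \eqref{GN} in $L^m$. This gives the remaining equations.
\end{proof}

\section{Stress collapse}\label{seccollapse}

From now on we assume
\begin{equation}\tag{H}\label{H}
0<n<1,\qquad \theta_0\text{ attains its maximum only at }\bar x\in(0,1),\qquad \theta_0''(\bar x)<0 .
\end{equation}
Without inertia and conduction, $\sigma$ would be constant in $x$ and the graph of $w$ would descend rigidly until it touches zero. Inertia changes the curvature of this graph by a fraction of order $\eps$ each time the width of the band is halved. Since the number of halvings is unbounded as $\kappa\to0$, we must compute this change accurately.

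\subsection{One step of the collapse}
The curvature is best measured by
\[
Q=w_{xx}+\frac{\eps m}{2}wu^2 .
\]
Differentiate \eqref{sw}$_2$ twice and use $m\sigma^{m-1}\sigma_{xx}=\eps m\,wuu_t=\frac{\eps m}2\big((wu^2)_t-w_tu^2\big)$. This gives
\begin{equation}\label{Q}
Q_t-\kappa Q_{xx}=-R+\kappa P,
\end{equation}
where
\[
R=\frac{\eps m}{2}\sigma^mu^2+m(m-1)\sigma^{m-2}\sigma_x^2,\qquad
P=-\Big(\frac{w_x^2}{w}+\frac{\eps m}{2}wu^2\Big)_{xx}-\frac{\eps m}{2}wu^2\theta_{xx}.
\]
Let $\jx=(1+x^2)^{1/2}$, $I(t)=\int w^{-1}dx$ and $\lambda=I^{-n}$. Thus $\lambda$ is the uniform stress compatible with $\int u=1$.

\begin{lemma}\label{step}
Given $M\ge2$, there are $\eps_1,C$, depending only on $M$ and $n$, with the following property. Let $\eps\le\eps_1$ and $\kappa\le\eps^8$. Consider a solution of \eqref{sys} on an interval containing $[-1/M,1/M]$ that satisfies at $t=0$
\begin{equation}\label{hyp}
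\begin{gathered}
w(0)\le M,\qquad w-w(0)\ge x^2/M,\qquad |w_{xx}|\le M\jx^{1/10},\qquad \|Q_x\|\le M,\\
1/M\le\sigma\le M,\qquad N:=\|\sigma_x\|\le M .
\end{gathered}
\end{equation}
Let $1/M\le\mu\le w(0,0)/2$, and let $t_\mu$ be the first time at which $\min w=\mu$. Put $F(t)=\int_0^t\sigma^m(0,t')dt'$. Then $1/C\le t_\mu\le C$, and on $[0,t_\mu]$:
\begin{enumerate}
\item[(a)] $1/C\le\sigma\le C$, \ $w\ge\jx^2/(2M)$, \ $|\theta_{xx}|\le C$, \ $\|\sigma_x\|\le Ne^{-t/(C\eps)}+C\eps$, and $|\sigma^{1/n}(0,t)I-1|\le C\|\sigma_x\|$;
\item[(b)] $|w(x,t)-w(x,0)+F(t)|\le C\eps\jx^{1/2}$, and the minimum points of $w(\cdot,t)$ lie in $|x|\le C\eps$;
\item[(c)] $\|Q_x(t)\|\le\|Q_x(0)\|+C\eps$ and $|w_{xx}(x,t)-w_{xx}(x,0)|\le C\eps\jx^{-1}+C\kappa^{1/4}$;
\item[(d)] $\big|Q(0,t)-Q(0,0)+\frac{\eps m}2\int_0^t(\sigma^mu^2)(0,t')dt'\big|\le C\eps(N^2+\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
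Let $g=w-w(\cdot,0)+F$. We work on the largest interval $[0,\bar t\,]$, with $\bar t\le\min(t_\mu,1/\eps)$, on which $|g|\le\jx^{1/2}/(4M)$ and $|g_{xx}|\le1$. There $w(0,0)-F\ge3/(4M)$. Hence $F\le M$, $w\ge\jx^2/(2M)$, $|w_{xx}|\le C\jx^{1/10}$ and $|w_x|\le C\jx^{11/10}$. Consequently
\[
|\theta_x|+|\theta_{xx}|\le C,\qquad |w\theta_{xx}|\le C\jx^{1/5},\qquad \|(w_x^2/w)_{xx}\|\le C(1+\|w_{xxx}\|).
\]

{\it Step 1: the stress.} Since $\theta_t\ge-C\kappa$, the maximum principle gives $\sigma\le2M$. Then $p\le C\jx^{-2}$, $|\theta_t|\le C$ and $\sigma/u=\sigma^{1-1/n}w\ge\jx^2/C$. Let $G=\|\jx\sigma_{xx}\|$. As $\sigma_x$ vanishes at the endpoints, $\|\sigma_x\|\le2G$ by Hardy's inequality, and $|\sigma_x|\le C\jx^{-1/2}G$. Now \eqref{H1} reads $\frac d{dt}\|\sigma_x\|^2+G^2/(C\eps)\le C\eps$, which gives the bound on $\|\sigma_x\|$ in (a).

The last bound in (a) follows from $\int\sigma^{1/n}/w=1$ and $|\sigma(x)-\sigma(0)|\le|x|^{1/2}\|\sigma_x\|$. It implies $\sigma(0,t)\ge1/C$ for $t\ge\sqrt\eps$. Since $F\le M$, we get $\bar t\le C$. The minimum principle then gives $\sigma\ge1/C$, and
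\begin{equation}\label{Gint}
\int_0^{\bar t}G^2dt\le C\eps(N^2+\eps),\qquad\int_0^{\bar t}\|\sigma_x\|dt\le C\eps .
\end{equation}
Integrating \eqref{sw}$_2$ in time yields $|g|\le C\eps\jx^{1/2}$.

\smallskip
{\it Step 2: the curvature.} The bounds above give $\|R_x\|\le C(\eps+G^2)$ and $\|P\|\le C(1+G+\|Q_x\|)$. By \eqref{Q},
\[
\frac d{dt}\|Q_x\|^2\le2\|R_x\|\,\|Q_x\|+\kappa\|P\|^2 .
\]
With \eqref{Gint}, this first bounds $\|Q_x\|$ and then gives the first part of (c). The Neumann heat semigroup satisfies
\[
\|e^{\kappa t\partial_x^2}h-h\|_\infty\le C(\kappa t)^{1/4}\|h_x\|,\qquad \|e^{\kappa t\partial_x^2}h\|_\infty\le C\big(1+(\kappa t)^{-1/4}\big)\|h\| .
\]
So Duhamel's formula gives $Q(x,t)=Q(x,0)-\int_0^tR(x,t')dt'+O(\kappa^{1/4})$. Since $\sigma_x^2\le C\jx^{-1}G^2$ and $wu^2\le C\jx^{-2}$, we obtain (d) and the rest of (c).

\smallskip
{\it Step 3.} For small $\eps$ the assumed bounds on $g$ have been improved, so $\bar t=t_\mu$. By interpolation, $|g(x,t)-g(0,t)|\le C\eps|x|$. At a minimum point of $w$ this forces $x^2/M\le C\eps|x|$. Finally $F(t_\mu)\ge\mu-C\eps$, so $t_\mu\ge1/C$.
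\end{proof}

\subsection{Iteration}
Set
\[
a=\frac{1-n}{8},\qquad\delta=\frac{m\eps}{2\pi^2}.
\]

\begin{proposition}\label{collapse}
Assume \eqref{H} and let $\eta\in(0,1)$. There is $\eps_0>0$ such that for each fixed $\eps<\eps_0$ the following holds.
\begin{enumerate}
\item[(i)] For all small $\kappa$ there are a time $t_*$, a point $x_*$, a length $\ell_*\asymp\kappa^{1/2+a}$ and a function $K$ on $[\ell_*,\infty)$ such that, at time $t_*$ and with $y=|x-x_*|$,
\begin{equation}\label{state}
w\asymp K(\ell_*+y)\,(\ell_*+y)^2,\quad |\theta_x|\le\frac C{\ell_*+y},\quad \sigma\le C\ell_*^n,\quad u\le\frac{C\ell_*}{(\ell_*+y)^2}.
\end{equation}
Moreover $c\kappa^{2\delta}\le K\le C$, \ $c\le K(h')/K(h)\le C(h'/h)^{2\delta}$ for $h\le h'$, and
\begin{equation}\label{Kth}
\kappa^{(1+\eta)\delta/2}\le K(\sqrt\kappa)\le\kappa^{(1-\eta)\delta/2}.
\end{equation}
\item[(ii)] As $\kappa\to0$, $t_*\to T<\infty$ and $x_*\to x_T\in(0,1)$. On $[0,T)$ the solution converges locally uniformly to the adiabatic solution $(v^0,\theta^0)$, for which $\max\theta^0\to\infty$ and $\max\sigma^0\to0$ as $t\uparrow T$. Also $w(\cdot,t_*)\to w^0(\cdot,T)$ uniformly, and this limit vanishes only at $x_T$.
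\end{enumerate}
The constants do not depend on $\kappa$.
\end{proposition}

\begin{proof}
We fix a large $M$, depending only on $n$ and the data. Then we take a level $\mu_0$, $\eps$ and $\kappa$ small, in this order. The symbol $\omega$ stands for any quantity that these choices make as small as we please, uniformly in $x$, $t$ and the index $j$ below.

\smallskip
{\it Step 1: the scales.} Let $t_j$ be the first time at which $\min w=\mu_j:=4^{-j}\mu_0$, and let $x_j$ be a minimum point at that time. Define
\[
k_j=\tfrac12Q(x_j,t_j),\qquad\ell_j=(\mu_j/k_j)^{1/2},\qquad\tau_j=\ell_j^{1-n}k_j^{-n},\qquad\kappa_j=\kappa\tau_j/\ell_j^2 .
\]
Measure $x-x_j$, $t-t_j$, $w$, $u$, $\sigma$ in the units $\ell_j$, $\tau_j$, $\mu_j$, $\ell_j^{-1}$, $(\mu_j/\ell_j)^n$. This leaves \eqref{sys} invariant, with the same $\eps$ and with $\kappa_j$ in place of $\kappa$. The rescaled solution has $w(0,0)=1$ and $Q(0,0)=2$. Let $q_j$ be its initial value of $\|Q_x\|$. Our induction hypothesis is
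\[
(\mathrm H_j)\qquad\text{the $j$-th rescaled solution satisfies \eqref{hyp} with }N\le\sqrt\eps .
\]

To start, apply Lemma \ref{step} to the original solution, with origin $\bar x$, $\mu=\mu_0$ and a constant depending on $\mu_0$. At time $t_0$, $w$ equals $w_0-w_0(\bar x)+\mu_0$ up to $O(\eps)$ in $C^2$. Also $\|Q_x\|\le\|w_0'''\|+O(\eps)$, $\|\sigma_x\|=O(\eps)$ and $\sigma=(1+\omega)\lambda$. Hence $(\mathrm H_0)$ holds with $M$ independent of $\mu_0$, and $q_0=O(\mu_0^{1/4})=\omega$.

Suppose that $(\mathrm H_0),\dots,(\mathrm H_j)$ hold and $\ell_j>\kappa^{1/2+a}$. Estimate \eqref{kk} below, for the preceding steps, gives $k_j\ge c\ell_j^{2\delta}$. So $\kappa_j\le C\kappa\ell_j^{-1-n-2\delta}\le C\kappa^a\le\eps^8$, and Lemma \ref{step} applies with $\mu=1/4$. We prove $(\mathrm H_{j+1})$ in Steps 2--4.

\smallskip
{\it Step 2: the center of the band.} By (b) and (c), $|x_{j+1}-x_j|\le C\eps\ell_j$ and $k_{j+1}/k_j=1+O(\sqrt\eps)$. Thus $\ell_{j+1}/\ell_j=\frac12+\omega$ and $q_{j+1}\le\frac34q_j+C\eps$. It follows that $q_j\le(3/4)^jq_0+C\eps=\omega$.

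In the rescaled variables we therefore have $w=1-F(t)+x^2+\omega\jx^{5/2}$ and $w\ge\jx^2/(2M)$, on an interval containing $|x|\le1/|\omega|$. Hence
\[
I=(1+\omega)\pi(1-F)^{-1/2},\qquad \int w^{-2}dx=(1+\omega)\tfrac\pi2(1-F)^{-3/2},\qquad u^2(0,t)=\frac{1+\omega}{\pi^2(1-F)} .
\]
Return to the original variables and put $\mu(t)=\mu_j(1-F)$. Since $\dot I=\int(\sigma^mw^{-2}+\kappa\theta_{xx}w^{-1})$, we find on $[t_j,t_{j+1}]$
\begin{equation}\label{rates}
\lambda^{2/n}=(1+\omega)\frac{\mu k_j}{\pi^2},\qquad\frac{\dot I}{I}=(1+\omega)\frac{\lambda^m}{2\mu},\qquad\kappa\theta_{xx}=\omega\frac{\lambda^m}{\mu},
\end{equation}
and $\sigma=(1+\omega)\lambda$ for $|x-x_j|\le2\ell_j$.

The integral in (d), taken over the whole step, equals $(1+\omega)\pi^{-2}\log4$. Moving the center changes the rescaled $Q$ by at most $C\sqrt\eps\,(q_j+\eps)$. Hence
\[
\log(k_{j+1}/k_j)=-(1+\omega)\,\delta\log2+O\big(\sqrt\eps\,(3/4)^j\big).
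\]
Summing, we obtain
\begin{equation}\label{kk}
k_l/k_i=(1+\omega)(\ell_l/\ell_i)^{(1+\omega)\delta},\qquad0\le i\le l\le j+1 .
\end{equation}

{\it Step 3: the profile left behind.} Define $K(h)=k_i$ for $\ell_i\le h<\ell_{i-1}$, and $K(h)=k_0$ for $h\ge\ell_0$. Let $y=|x-x_j|$ and $t\in[t_j,t_{j+1}]$. Note that $|x_j-x_i|\le C\eps\ell_i$ for $i\le j$.

If $\ell_i\le y<\ell_{i-1}$ with $1\le i\le j$, then $w_{xx}(x,t_i)=2(1+\omega)k_i$, because $q_i=\omega$. By (c), each step $l\ge i$ changes this value by at most $Ck_l(\eps\ell_l/\ell_i+\kappa_l^{1/4})$. The $\kappa_l$ grow geometrically, so the total change is at most $C\eps k_i$. The same argument applies to $y\le\ell_j$, and it shows that $w_{xx}=w_0''+O(\eps)$ for $y\ge\ell_0$. Therefore
\begin{equation}\label{wxx}
w_{xx}(x,t)=2(1+\omega)K\big(\max(y,\ell_j)\big)\qquad\text{for }y\le\sqrt{\ell_0}.
\end{equation}
By \eqref{kk}, $K$ is slowly varying. Integrating twice from a minimum point $x'$ of $w(\cdot,t)$ gives
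\begin{equation}\label{wprof}
w(x,t)-\min w=(1+\omega)K\big(\max(y,\ell_j)\big)(x-x')^2\qquad\text{for }y\le\sqrt{\ell_0}.
\end{equation}
During step $l$ we have $\int\sigma^mdt\le C\mu_l$ and $\int\kappa|\theta_{xx}|dt\le C\kappa_l$. Since $\mu_0\asymp\ell_0^2$, \eqref{sw}$_2$ yields
\begin{equation}\label{wfar}
w(x,t)=(1+\omega)\big(w_0(x)-w_0(\bar x)\big)\asymp y^2\qquad\text{for }y\ge\sqrt{\ell_0}.
\end{equation}
Together with \eqref{kk} and $q_{j+1}=\omega$, these estimates give the conditions on $w$ and $Q$ in $(\mathrm H_{j+1})$, with a constant depending only on the data.

\smallskip
{\it Step 4: the whole slab unloads.} We claim that
\begin{equation}\label{harnack}
\lambda/2\le\sigma\le3\lambda\qquad\text{on }[0,1]\times[t_0,t_{j+1}].
\end{equation}
By \eqref{sw}, $\sigma_{xx}=\eps u\big(\frac{\sigma_t}{n\sigma}+\theta_t\big)$. At a first point where $\sigma=\lambda/2$, \eqref{rates} would give
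\[
0\le\frac{\sigma_t}{n\sigma}+\theta_t\le\frac{\lambda^m}{\mu}\Big(-\frac12+2^{-m}+\omega\Big),
\]
which is false since $m>2$.

For the upper bound fix $\beta\in(0,\frac1{20})$ so small that
\begin{equation}\label{margin}
(1+n)(1-\beta)(1+\beta)^{1-1/n}>1,
\end{equation}
and let $\delta'=(1-\beta)\delta$. For $t\in(t_i,t_{i+1}]$ with $i\le j$, put $\xi=\max(1,y/\ell_i)$ and
\[
B=(1+\beta)\big(n+(1-n)\xi^{-\delta'}\big)^{-n/(1-n)}+\sqrt\eps\,y(2-y).
\]
Then $1+\beta\le B\le3$, because $n^{-n/(1-n)}\le e$. The function $B$ increases with $y$, is constant in time during each step, and does not decrease from one step to the next. For $y>\ell_i$, direct differentiation gives
\begin{equation}\label{B1}
-B_{xx}=(1+\omega)(1+\beta)^{1-1/n}\,n\delta'\,\frac{B^{1/n}}{y^2\xi^{\delta'}}+2\sqrt\eps .
\end{equation}

Consider a first point where $\sigma=\lambda B$. It does not lie in $y\le\ell_i$, where $\sigma=(1+\omega)\lambda$. It does not lie on a plate, where $\sigma_x=0$. So at this point $\lambda B_{xx}\ge\sigma_{xx}\ge\eps u(-\dot I/I+\kappa\theta_{xx})$. Using \eqref{rates}, and then \eqref{kk}, \eqref{wprof} and \eqref{wfar} for step $i$, we get
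\[
-B_{xx}\le(1+\omega)\frac\delta m\,\frac{k_iB^{1/n}}{w}\le(1+\omega)\frac\delta m\,\frac{B^{1/n}}{y^2\xi^{\delta'}}+\frac{C\eps}{\ell_0^2}.
\]
Since $nm=1+n$, this contradicts \eqref{B1} and \eqref{margin}. Thus \eqref{harnack} holds.

In the units of step $j+1$ we have $\lambda(t_{j+1})=(1+\omega)\pi^{-n}$, and $N\le C\eps$ by (a). This completes the proof of $(\mathrm H_{j+1})$.

\smallskip
{\it Step 5: conclusion.} Let $J$ be the first index with $\ell_J\le\kappa^{1/2+a}$, and put $(t_*,x_*,\ell_*)=(t_J,x_J,\ell_J)$. Part (i) follows from \eqref{rates}--\eqref{harnack}.

For fixed $j$, the functions $u$, $1/u$, $\theta$, $\theta_{xx}$ are bounded on $[0,t_{j+1}]$ uniformly in $\kappa$. Two solutions with diffusivities $\kappa,\kappa'$ therefore satisfy, as long as both obey these bounds,
\[
\frac d{dt}\big(\eps\|v-v'\|^2+\|\theta-\theta'\|^2\big)\le-c\|u-u'\|^2+C\|\theta-\theta'\|^2+C(\kappa+\kappa')^2 .
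\]
So they converge as $\kappa\to0$ to a solution of the adiabatic problem, which is unique among solutions obeying such bounds. Since $\min w$ decreases at a rate bounded below, $t_j$ converges, and by \eqref{wprof} so does $x_j$. Finally, between $t_j$ and $t_*$ the time elapsed is at most $C\tau_j$, the center moves by at most $C\ell_j$, and $w$ changes by at most $C(\mu_j+\kappa^a)$. Letting $j\to\infty$ proves (ii).
\end{proof}

\section{The fully formed band -- Part I}\label{secI}

We now start from \eqref{state} and use the time $s=t-t_*\in[0,s_1]$, with $s_1$ arbitrary. Constants may depend on $\eps$ and $s_1$, and $o(1)$ refers to $\kappa\to0$. Let
\[
y=|x-x_*|,\qquad\rho=\kappa^{1/2+na/4},\qquad b=na/8,\qquad A=bL ,
\]
and decrease $\eps_0$ so that $2\delta\le b$. Then $\ell_*\ll\rho\ll\sqrt\kappa$. With $V=\mathbf 1_{x>x_*}$, \eqref{state} gives at $s=0$
\begin{equation}\label{init}
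E\le C\ell_*^n,\qquad\|v-V\|^2\le C\ell_*,\qquad\|\theta_x\|_{L^1}\le CL .
\end{equation}

Let $\bar\theta$ solve $\bar\theta_s=\kappa\bar\theta_{xx}$ with Neumann conditions and $\bar\theta=\theta$ at $s=0$. The temperature rise due to the later heating is $\psi=\theta-\bar\theta$. It satisfies
\[
\psi_s-\kappa\psi_{xx}=p,\qquad 0\le\psi\le CL,
\]
by Lemma \ref{global}. Put $\Theta(h)=-\log(K(h)h^2)$. Then $|\Theta(h)-\Theta(h')|\le C+C|\log(h/h')|$, and averaging against the heat kernel gives
\begin{equation}\label{bar}
\bar\theta(x,s)=\Theta\big(\ell_*+y+\sqrt{\kappa s}\big)+O(1).
\end{equation}
In particular,
\begin{equation}\label{cold}
e^\theta\ge c\big(\ell_*+y+\sqrt{\kappa s}\big)^{-2}\ \text{ everywhere},\qquad e^\theta\le C\kappa^{-3b}y^{-2}\ \text{ where }\psi\le2A .
\end{equation}

The source $p=\sigma^me^\theta$ could in principle drive a combustion front into the cold material. We show that the dissipation in \eqref{energy} excludes this.

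\begin{proposition}\label{confine}
For small $\kappa$ and $0<s\le s_1$,
\begin{gather}
\psi\le o(1)+CL\exp\Big(-\frac{y-C\rho}{\sqrt{\kappa s}}\Big),\label{tail}\\
sE(s)\le CL^2(\rho+\sqrt{\kappa s}),\qquad\int_{y\ge C(\rho+\sqrt{\kappa s})}u\,dx=o(1).\label{Ebound}
\end{gather}
\end{proposition}

\begin{proof}
Let $X(s)$ be the infimum of the numbers $X\ge\rho$ such that $\psi\le A$ on $\{y\ge X\}\times[0,s]$. Let $\bar s\le s_1$ be the largest time with $X(\bar s)\le L\sqrt\kappa$. We work on $[0,\bar s]$.

\smallskip
{\it Step 1: the energy is controlled by $X$.} Fix $s$ and let $Y=X(s)+\sqrt{\kappa s}$. We have $u=p^{1/(n+1)}e^{n\theta/(n+1)}$. So H\"older's inequality, \eqref{init} and \eqref{cold} give, at all times in $[0,s]$,
\begin{equation}\label{mass}
\int_{y\ge X(s)}u\,dx\le C\big(\kappa^{-3b}\ell_*/\rho\big)^{n/(n+1)}=o(1).
\end{equation}
Thus $\tilde v=v-V$ is $o(1)$ for $y\ge Y$.

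The impulse $S(x)=\int_0^s\sigma\,ds'$ satisfies $|S_x|\le\eps$, by the momentum equation. Multiplying that equation by $\zeta(x)\tilde v$, where $\zeta(x_*)=1$, we obtain
\begin{equation}\label{kin}
\int_0^s\!\!\int\zeta p=S(x_*)-\int_0^s\!\!\int\zeta'\tilde v\sigma-\frac\eps2\Big[\int\zeta\tilde v^2\Big]_0^s .
\end{equation}
First let $\zeta$ be a cutoff equal to $1$ for $y\le Y$ and to $0$ for $y\ge2Y$. The left side equals $\int\zeta\psi(s)-\kappa\iint\zeta''\psi\le CLY$. The second term on the right is $o(1)(S(x_*)+Y)$, and the third is $O(Y)$. Hence $S(x_*)\le CLY$. Now take $\zeta=1$ and use \eqref{init}, to get $\iint p\le CLY$.

Next, $\kappa\iint\psi_x^2\le\iint p\psi\le CL^2Y$. By \eqref{init}, $\|\bar\theta_x(s)\|^2\le CL^2/\sqrt{\kappa s}$, so $\kappa\iint\bar\theta_x^2\le CL^2Y$ as well. Since $E$ decreases,
\begin{equation}\label{EX}
sE(s)\le\int_0^sE\,ds'\le CL^2\big(X(s)+\sqrt{\kappa s}\big).
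\end{equation}

{\it Step 2: cold material produces no heat.} We claim that
\begin{equation}\label{source}
p\le\gamma(s)\quad\text{where }y\ge\rho\text{ and }\psi\le2A,\qquad\text{with}\quad\int_0^{\bar s}\gamma\,ds=o(1).
\end{equation}
By \eqref{mass} and $\int\sigma u\le E$, at each time there is a point with $y\le L\sqrt\kappa$ at which $\sigma\le2E$. Take any $x$ with $\sigma(x)>4E$, and put $h=y+L\sqrt\kappa$. Then
\[
\sigma(x)^2\le4h\|\sigma_x\|^2 .
\]
Also $\sigma\ge\sigma(x)/2$ on an interval of length $\sigma(x)^2/(4\|\sigma_x\|^2)$ between the two points. On this interval $e^\theta\ge ch^{-2}$, so $\int u\le1$ implies
\[
\sigma(x)^{m+1}\le Ch^2\|\sigma_x\|^2 .
\]
As $m=(1-n)(m+1)+2n$, the two inequalities give $\sigma(x)^m\le Ch^{2-n}\|\sigma_x\|^2$. By \eqref{cold} we may therefore take
\[
\gamma=C\kappa^{-3b}\rho^{-2}\big(E^m+(L\sqrt\kappa)^{2-n}\|\sigma_x\|^2\big).
\]
From \eqref{energy}, \eqref{init} and \eqref{EX} we have $\int\|\sigma_x\|^2ds\le C\ell_*^n$ and $\int E^mds\le C\ell_*L^3\sqrt\kappa$. Thus $\int\gamma\,ds\le CL^3\kappa^{na/2-3b}=o(1)$.

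\smallskip
{\it Step 3: comparison.} In this step and the next we consider $x>x_*$ and regard $\psi$ as a function of $(y,s)$; the other side is symmetric. Suppose that $y'\ge\rho$ and $\psi(y',\cdot)\le A'\le A$ on $[0,s']$. Then
\begin{equation}\label{comp}
\psi\le o(1)+A'\min\Big(1,\,6e^{-(y-y')/\sqrt{\kappa s'}}\Big)\qquad\text{for }y\ge y',\ s\le s'.
\end{equation}
Indeed, as long as $\psi\le2A$ in this region, \eqref{source} allows us to compare $\psi-\int_0^s\gamma$ with the two solutions of the heat equation
\[
A'\qquad\text{and}\qquad A'e^{s/s'}\,\frac{\cosh\big((1-x)/\sqrt{\kappa s'}\big)}{\cosh\big((1-x_*-y')/\sqrt{\kappa s'}\big)} .
\]
The first comparison shows that $\psi$ never reaches $2A$ there.

\smallskip
{\it Step 4: the speed of the front.} Let $2s\le\bar s$, $\Delta=10\sqrt{\kappa s}$ and $y_i=X(s)+i\Delta$. Let $N$ be the largest index such that $\psi(y_N,\cdot)$ reaches $A$ by time $2s$, with $N=0$ if there is none. By \eqref{comp}, $\psi\le A$ for $y\ge y_{N+2}$ up to time $2s$.

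For $1\le i\le N$ let $s^i$ be the first time at which $\psi(y_i,\cdot)=A$. By \eqref{comp} these times exist, $s<s^1<\dots<s^N\le2s$, and
\[
\psi\le1+A/4\qquad\text{for }y\ge y_i+\Delta/2\text{ up to time }s^i .
\]
On the other hand, let $i<N$ and $y\in[y_i+\Delta/2,y_{i+1}]$. Then $\psi(y,\cdot)$ must exceed $A-2$ by time $s^{i+1}$, since otherwise \eqref{comp} would give $\psi(y_{i+1},s^{i+1})<A$. By \eqref{bar}, $\bar\theta(y,\cdot)$ varies by $O(1)$ on $[s,2s]$. So $\theta(y,\cdot)$ rises by at least $A/2$ during $[s^i,s^{i+1}]$. For $N\ge2$, the energy identity and the Cauchy--Schwarz inequality give
\[
E(s)\ge n\int_s^{2s}\|\theta_s\|^2ds'\ge c\sum_{i=1}^{N-1}\frac{\Delta L^2}{s^{i+1}-s^i}\ge c\,\frac{\Delta L^2(N-1)^2}{s}.
\]
Comparing with \eqref{EX}, we find $(N-1)^2\le C(1+X(s)/\Delta)$. Hence $X(2s)\le X(s)+C\Delta+C\sqrt{\Delta X(s)}$, and so
\[
\sqrt{X(2s)}\le\sqrt{X(s)}+C(\kappa s)^{1/4}.
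\]

Since $X(s)=\rho$ for small $s$, summation over dyadic times gives $X(s)\le C(\rho+\sqrt{\kappa s})$ on $[0,\bar s]$. By \eqref{comp}, $\psi<A/2$ for $y\ge L\sqrt\kappa$ up to time $\bar s$. Therefore $\bar s=s_1$. The assertions now follow from \eqref{comp}, \eqref{EX} and \eqref{mass}.
\end{proof}

\section{The fully formed band -- Part II}\label{secII}

We state the main result in the original variables of \eqref{model}.

\begin{theorem}\label{main}
Let $\alpha>0$, let the data be as in Section \ref{secmodel}, and assume \eqref{H}. For each $\eta>0$ there is $r_0>0$ with the following property. For every fixed $r\in(0,r_0)$ there are $T>0$, $x_T\in(0,1)$ and, for all small $\kappa$, points $x_\kappa\to x_T$ and numbers $\Lambda_\kappa$ with
\begin{equation}\label{Lam}
\Big|\frac{\Lambda_\kappa}{\log(1/\kappa)}-\frac{1-n}{2\alpha}+\frac{(1+n)r}{4\pi^2n}\Big|\le\eta r ,
\end{equation}
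such that the solution of \eqref{model}, \eqref{bc} behaves as follows when $\kappa\to0$.
\begin{enumerate}
\item[(i)] {\rm Collapse.} On $[0,T)$ it converges to the adiabatic solution $(v^0,\theta^0)$, whose maximal temperature tends to infinity and whose stress tends to zero as $t\uparrow T$. For $t>T$ and $x\ne x_T$,
\[
v(x,t)\to\mathbf 1_{x>x_T},\qquad\theta(x,t)\to\theta^0(x,T)<\infty .
\]
\item[(ii)] {\rm Thermal layer.} Locally uniformly for $(z,t)\in\R\times(T,\infty)$,
\[
\theta(x_\kappa+\sqrt\kappa z,t)=\frac{1+n}{2\alpha}\log\frac1\kappa-\Lambda_\kappa\erf\frac{|z|}{2\sqrt{t-T}}+o\Big(\log\frac1\kappa\Big).
\]
\item[(iii)] {\rm Core.} Let $x_b(t)$ be a point of maximal temperature, and let $d$, $\sigma_b$, $\theta_b$ be given by \eqref{laws}, \eqref{peak}. For all $T_1>T$ and $R>0$, the three quantities
\begin{gather*}
\int_0^1\Big|v_x-\frac1{2d}\sech^2\frac{x-x_b}{d}\Big|\,dx,\qquad
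\sup_{|\xi|\le R}\Big|\frac{\sigma(x_b+\xi d,t)}{\sigma_b}-1\Big|,\\
\sup_{|\xi|\le R}\Big|\theta(x_b+\xi d,t)-\theta_b+\frac{2n}{\alpha}\log\cosh\xi\Big|
\end{gather*}
tend to zero in measure on $(T,T_1)$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
\begin{enumerate}
\item[]
\item[(i)] The peak strain rate is $u_b=1/(2d)$, and $d^2=(2n/\alpha)\,\kappa/(\sigma_bu_b)$. This has the form of the estimate of Dodd and Bai \cite{DB}, with $2n/\alpha$ as the temperature scale. The theorem also determines $d$ and $\sigma_b$ separately.
\item[(ii)] The strain rate overshoots. At time $t_*$ its maximum is of order $\kappa^{-1/2-a}$, far above the later value $u_b\asymp\kappa^{-1/2}\log(1/\kappa)$.
\item[(iii)] The number $\Lambda_\kappa$ is the excess of the band temperature over the temperature that the adiabatic collapse leaves at distance $\sqrt\kappa$.
\end{enumerate}
\end{remark}

\begin{proof}
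We return to the normalized variables and to the notation of Section \ref{secI}. Put $x_\kappa=x_*$ and $\Lambda=\frac m2L-\Theta(\sqrt\kappa)$. Then
\[
\Lambda=\frac{1-n}{2n}L+\log K(\sqrt\kappa)\asymp L .
\]
With $\Lambda_\kappa=n\Lambda/\alpha$, \eqref{Lam} follows from \eqref{Kth} after renaming $\eta$. Part (i) follows from Proposition \ref{collapse}(ii), \eqref{tail} and \eqref{Ebound}.

\smallskip
{\it Step 1: the variables of the layer.} Define
\[
z=\frac{x-x_*}{\sqrt\kappa},\qquad Z=\frac{\frac m2L-\theta}{\Lambda},\qquad\Sigma=\frac{\sigma}{\sqrt\kappa\,\Lambda},\qquad U=\sqrt\kappa\,u .
\]
Then
\begin{equation}\label{Z}
Z_{zz}=Z_s+\Sigma U,\qquad U=(\Lambda\Sigma)^{1/n}e^{-\Lambda Z},\qquad\int U\,dz=1,
\end{equation}
and consequently
\begin{equation}\label{inner}
(\Sigma U)_z=mU\Sigma_z-\Lambda\Sigma UZ_z .
\end{equation}
Let $D(s)=\int(Z_s^2+\Sigma_z^2)\,dz$. By \eqref{energy} and \eqref{Ebound}, for each $s_0>0$,
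\begin{equation}\label{D}
\sup_{s_0\le s\le s_1}\int Z_z^2\,dz+\int_{s_0}^{s_1}D\,ds\le C(s_0).
\end{equation}
By \eqref{bar}, $Z=1-\psi/\Lambda+o(1)$ on compact subsets of $\R\times(0,s_1]$. So a subsequence of $Z$ converges locally uniformly to a function $Z^0\in H^1_{\rm loc}$. By \eqref{tail},
\begin{equation}\label{Z0}
0\le1-Z^0\le Ce^{-|z|/\sqrt s}.
\end{equation}
Testing \eqref{Z} with a cutoff in $z$ gives, for $s\ge s_0$,
\begin{equation}\label{heat}
\int_{|z|\le R}\Sigma U\,dz\le C(R,s_0)\big(1+\sqrt{D(s)}\big).
\end{equation}

{\it Step 2: times of bounded dissipation.} Call a sequence of times $s_\kappa\to s>0$ \emph{good} if $D(s_\kappa)$ is bounded. In this step all functions are evaluated at good times, and all bounds are local in $z$.

By \eqref{Z} and \eqref{heat}, $Z_z$ is bounded in $BV$. Hence it is bounded and converges in $L^2$. By \eqref{Ebound}, almost all the mass of $U$ lies in a fixed interval. So \eqref{heat} bounds $\Sigma$ at some point of this interval, and $\Sigma$ is bounded in $C^{1/2}$.

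Where $Z^0>0$, \eqref{Z} shows that $U$ is exponentially small; there $Z$ is bounded in $H^2$ and converges in $C^1$. Since the mass of $U$ cannot escape, $\min Z^0(\cdot,s)\le0$. Where $Z^0<0$, \eqref{Z} gives $\int\Sigma^{1/n}\to0$, so $\Sigma\to0$ uniformly. In both regions,
\begin{equation}\label{nosource}
\Sigma U\to0\quad\text{in }L^1_{\rm loc}\big(\{Z^0(\cdot,s)\ne0\}\big).
\end{equation}

Fix $\beta>0$. Near a point where $\Sigma\ge\beta$, $\log U$ varies by $O(1)$ on an interval of length $1/\Lambda$. As $\int U=1$, we get $U\le C_\beta\Lambda$ there, and thus
\begin{equation}\label{Usig}
\frac1\Lambda\int_{\{\Sigma\ge\beta,\ |z|\le R\}}U|\Sigma_z|\,dz\le C_\beta\Lambda^{-1/2}.
\end{equation}
Let $\zeta(z)$ be a test function, and let $\chi(\Sigma)$ be a cutoff vanishing for $\Sigma\le\beta$ and equal to $1$ for $\Sigma\ge2\beta$. By \eqref{inner}, an integration by parts and \eqref{Usig}, we have $\int\zeta\chi\Sigma UZ_z\to0$. Also $|\int\zeta(1-\chi)\Sigma UZ_z|\le C\beta$. Hence $\Sigma UZ_z\to0$ in distributions. Passing to the limit in $(Z_z^2/2)_z=Z_zZ_s+\Sigma UZ_z$, we conclude that
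\begin{equation}\label{slopes}
(Z^0_z)^2(\cdot,s)\in H^1_{\rm loc}(\R).
\end{equation}

{\it Step 3: identification of the layer.} By \eqref{D}, the set where $D>C'$ has measure at most $C/C'$ in $[s_0,s_1]$. By \eqref{heat}, the functions $s\mapsto\int_{|z|\le R}\Sigma U$ are uniformly integrable there. So \eqref{nosource} implies that $Z^0$ solves the heat equation wherever $Z^0\ne0$. Its negative part is a bounded subsolution with zero initial trace, by \eqref{Z0}. Therefore $Z^0\ge0$.

By Fatou's lemma, almost every $s$ is a good time along some subsequence. Hence \eqref{slopes} holds for almost every $s$. Likewise $Z^0(\cdot,s)$ has a zero for almost every $s$, and by continuity for every $s$.

Fix $s'$ and consider the components of $\{Z^0>0\}$ in the strip $0<s\le s'$. Let $\mathcal P_\pm$ be those containing the regions $\pm z\ge C\sqrt s$. There is no other component $\mathcal O$, since $Z^0\mathbf 1_{\mathcal O}$ would be a bounded subsolution with zero initial trace. If two points of the line $s=s'$ lie in the same component, join them by a path in it. The minimum principle, applied between the path and the line, shows that $Z^0>0$ on the segment joining them. As $Z^0(\cdot,s')$ has a zero, we conclude that $\mathcal P_+\ne\mathcal P_-$, and that the zero set of $Z^0(\cdot,s')$ is a point or an interval separating them.

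Define $\tilde Z=\pm Z^0$ on $\mathcal P_\pm$ and $\tilde Z=0$ elsewhere. This does not depend on $s'$, and $\tilde Z\in H^1_{\rm loc}$. For almost every $s$, $\tilde Z_{zz}=\tilde Z_s\in L^2_{\rm loc}$ on each side of the zero set. The one-sided derivatives of $\tilde Z$ at this set are nonnegative. By \eqref{slopes} they are equal, and they vanish if the set is an interval. Thus $\tilde Z_z$ has no jump, and $\tilde Z$ solves the heat equation on $\R\times(0,s_1)$. It is bounded, and by \eqref{Z0} its initial value is $\operatorname{sign}z$. Therefore
\[
Z^0=\erf\frac{|z|}{2\sqrt s}.
\]
The limit is unique, so the whole family converges. Since $s_1$ is arbitrary and $t_*\to T$, this proves (ii).

\smallskip
{\it Step 4: the core.} Take good times $s_\kappa\to s$. By Step 2, $U\,dz$ converges to the unit mass at $z=0$, and $Z_z\to Z^0_z$ locally uniformly for $z\ne0$. We have $Z^0_z(\pm0,s)=\pm(\pi s)^{-1/2}$. Integrate \eqref{Z} over $|z|\le h$, use the $C^{1/2}$ bound on $\Sigma$, and let $\kappa\to0$ and then $h\to0$. This gives
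\begin{equation}\label{Sig}
\Sigma(0)\to\frac{2}{\sqrt{\pi s}} .
\end{equation}
Let $z_b$ be the point corresponding to $x_b$. By \eqref{bar}, \eqref{tail} and (ii), $z_b\to0$.

The function $\mathcal H=\frac12Z_z^2+\Sigma U/\Lambda$ satisfies $\mathcal H_z=Z_zZ_s+mU\Sigma_z/\Lambda$, by \eqref{Z} and \eqref{inner}. For small $h$, \eqref{Sig} bounds $\Sigma$ from below on $|z|\le h$. So by \eqref{Usig} the oscillation of $\mathcal H$ there is at most $C\sqrt h+o(1)$. At $z=h$ we have $\mathcal H\to\frac12(Z^0_z)^2(h,s)$, while $Z_z(z_b)=0$. Letting $h\to0$, we obtain
\begin{equation}\label{top}
\frac{\Sigma U}{\Lambda}(z_b)\to\frac1{2\pi s}.
\end{equation}

Now put $\Phi(\xi)=\Lambda\big(Z(z_b)-Z(z_b+2\sqrt{\pi s}\,\xi/\Lambda)\big)$. This is the temperature relative to its maximum, and $\Phi(0)=\Phi'(0)=0$. By \eqref{Z}, \eqref{Sig} and \eqref{top}, on bounded intervals,
\[
\Phi''=-(2+o(1))e^\Phi-\frac{4\pi s}{\Lambda}Z_s .
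\]
The last term is $O(\Lambda^{-1/2})$ in $L^1_{\rm loc}(d\xi)$. Hence $\Phi\to-2\log\cosh\xi$ locally uniformly.

With $d=2\sqrt{\pi\kappa s}/\Lambda$, it follows from \eqref{Sig} and \eqref{top} that
\[
d\,u(x_b+\xi d)\to\tfrac12\sech^2\xi,\qquad \sigma(x_b+\xi d)\sim2\Lambda\sqrt{\kappa/(\pi s)},
\]
locally uniformly in $\xi$. The first limit has integral $1=\int u\,dx$, so the convergence also holds in $L^1$. The peak temperature is $\log u(x_b)-\frac1n\log\sigma(x_b)$. Undoing the normalization turns these formulas into \eqref{laws} and \eqref{peak}.

We have shown that the three quantities in (iii) tend to zero along every good sequence. They therefore tend to zero uniformly on $\{s\in[s_0,s_1]:D(s)\le C'\}$, for all $s_0$ and $C'$. By \eqref{D}, they tend to zero in measure.
\end{proof}

\section{Summary -- Conclusions}

We followed solutions of \eqref{model} from smooth data, through the collapse of the stress, to the fully formed band. For all parameters, vanishing conductivity continues the adiabatic solution past its singularities, with bands that carry no traction and never heal. For a nondegenerate hot spot and a small Reynolds number, the two blocks unload at the moment of collapse. The band then holds its own temperature near $\frac{1+n}{2\alpha}\log\frac1\kappa$. Conduction away from this temperature fixes the heat flux, the heat flux fixes the stress, and the stress fixes the width of the core. The result is the laws \eqref{laws} and \eqref{peak}.

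Several questions remain open. The threshold $r_0$ depends on the data, and for large $r$ one expects several bands interacting through unloading waves. For such $r$ we have only Theorem \ref{general}, which does not assert uniqueness of the limit. We determine $\Lambda_\kappa/\log(1/\kappa)$ up to $o(r)$, but we do not prove that it converges for fixed $r$. Finally, the core profile is established outside a set of times of vanishing measure, and we expect it to hold at every $t>T$.

\end{document}
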